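# The capacity of the frequency-based channel from fourth moments and a volume ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerzon, Shomorony and Weinberger bounded the capacity of the channel that samples $nr$ times from a pool of at most $ng$ objects of $n$ types. Their upper and lower bounds differ by a constant per type. We give a short, self-contained proof of both bounds from one fourth-moment lemma. The proof also closes the gap: the optimal code size satisfies $\log M^*=\frac{n-1}{2}\log r+o(n)$ whenever $n,r\to\infty$ and $r=o(g^2)$.

## 1. Introduction

### The channel

Logarithms are natural, $\mathbb N=\{0,1,2,\dots\}$, and $\|\cdot\|$ is the Euclidean norm. There are $n\ge2$ types of objects and two positive parameters $g=g_n$ and $r=r_n$, with $nr$ an integer. Throughout,

$$m=n-1,\qquad N=nr,\qquad K=\lfloor ng\rfloor .$$

A code is a set of vectors in $\mathbb N^n$ that all have the same positive coordinate sum, at most $K$. On input $x$, the decoder sees

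$$Y\sim \mathrm{Multinomial}(N,p),\qquad p_i=\frac{x_i}{x_1+\dots+x_n}.$$

We write $\lambda_i=Np_i$. Let $M^*(\epsilon)$ be the largest size of a code with maximal error probability at most $\epsilon$. Asymptotic notation refers to $n\to\infty$.

### Previous results

Put $\Psi(u)=(1+u)\log(1+u)-u\log u$, which is positive for $u>0$.

**Theorem A** (Gerzon, Shomorony and Weinberger [1, Theorem 2]). *Suppose that $g\to\infty$ and $cg\le r\le eg$ for a constant $c\in(0,e)$.*

1. *For every $\epsilon_n\to0$,*
$$\tfrac1n\log M^*(\epsilon_n)\le\tfrac12\log\min(r,eg)+o(1).$$
2. *If also $n=\Omega(g^{1+\zeta})$ for some $\zeta>0$, then for some $\epsilon_n\to0$,*
$$\tfrac1n\log M^*(\epsilon_n)\ge\tfrac12\log r-\Psi(r/g)+o(1).$$

The proof in [1] reduces both parts to the Poisson channel and quotes the asymptotic capacity of that channel from Lapidoth and Moser [6]. Part 2 also uses Feinstein's bound, the Bobkov–Ledoux concentration inequality, an identity between mutual information and Poisson estimation error, entropy estimates for rounding, and tail bounds for sums of truncated gamma variables.

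Two later papers give simpler achievability proofs for the leading term. Tamir, Weinberger and Guillén i Fàbregas [3] round Dirichlet-distributed codewords, and Su, Wang and Guruswami [4] use Reed–Solomon codes. Both obtain the rate $(1-o(1))\frac12\log r$ when $r$ is proportional to $g$ and grows as any fixed power of $n$. These statements allow a loss of $o(\log r)$ per type, so they do not imply part 2. Both papers rely on [1] for the converse.

Two related models have also been studied. Tamir and Weinberger [2] bound rates and error probabilities when the inputs need not be integers. Bello et al. [5], as described in [3], treat the memoryless Poisson channel with lattice inputs. To my knowledge, the original proof is the only previous proof of Theorem A.

### What is new

**Theorem 1.** *Suppose that $r\to\infty$.*

*(a) If $\limsup\epsilon_n<1$, then for any $g$,*
$$\log M^*(\epsilon_n)\le\frac{n-1}{2}\log r+o(n).$$

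*(b) If $r=o(g^2)$, then for some $\epsilon_n\to0$,*
$$\log M^*(\epsilon_n)\ge\frac{n-1}{2}\log r-o(n).$$

**Theorem 1 implies Theorem A.** The hypotheses of Theorem A give $r\to\infty$, $r=o(g^2)$ and $\min(r,eg)=r$. So (a) gives part 1. If $n=\Omega(g^{1+\zeta})$, then $\log r=o(n)$. So (b) gives the rate $\frac12\log r-o(1)$, and part 2 follows because $\Psi\ge0$. ∎

The loss $\Psi(r/g)$ is therefore unnecessary. This answers the question in [1] of whether the upper bound can be attained. In addition, (a) is a strong converse, and Theorem 1 assumes no relation between $n$ and $g$.

The whole proof is in Sections 2–4. Apart from calculus, it uses only Markov's and Jensen's inequalities and Stirling's bounds. It invokes no coding theorem, capacity formula or exponential concentration inequality.

The main idea is geometric. After taking square roots of the counts, the inputs fill one orthant of a ball of radius $\sqrt{mr}$ in $\mathbb R^m$. The sampling noise has length about $\frac12\sqrt m$. The volume of the orthant divided by the volume of the noise ball is

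$$\frac{2^{-m}(\sqrt{mr})^m}{(\frac12\sqrt m)^m}=r^{m/2}.$$

Shifting the orthant slightly away from the coordinate hyperplanes makes every count large. This one step justifies the noise estimate and makes rounding to integers harmless.

**Sources of the ingredients.** The volume argument is Shannon's argument for the Gaussian channel [7], and the square-root transformation is classical [8]. Martinez [9] used a modified minimum-distance decoder for the Poisson channel. Rounding random real codewords down appears in [3], and letting one type absorb the unused objects appears in [4]. The converse is a standard change of measure (see [10]), with weights modelled on the output distribution used in [6].

## 2. A fourth-moment lemma

The lemma is a version of the classical moment calculation for Pearson's $\chi^2$ statistic.

**Lemma 2.** *Let $Y\sim\mathrm{Multinomial}(N,p)$, and let $I$ be any set of indices with $\lambda_i\ge1$ for all $i\in I$. Put*

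$$G_i=\frac{Y_i-\lambda_i}{\sqrt{\lambda_i}}\quad(i\in I),\qquad S=\sum_{i\in I}G_i^2 .$$

*Then $\mathbb E G_i^4\le4$ for $i\in I$, and $\mathbb E\big|S-|I|\big|\le\sqrt{5|I|}$.*

*Proof.* Let $J$ have law $p$, and put $\xi_i=\mathbf 1\{J=i\}-p_i$. The vector $Y-\lambda$ is a sum of $N$ independent copies of the centred vector $\xi$. Hence

$$\lambda_i\lambda_j\,\mathbb E[G_i^2G_j^2]
=N\,\mathbb E[\xi_i^2\xi_j^2]+N(N-1)\Big(\mathbb E\xi_i^2\;\mathbb E\xi_j^2+2\big(\mathbb E[\xi_i\xi_j]\big)^2\Big).$$

If $i=j$, the right side is at most $\lambda_i+3\lambda_i^2\le4\lambda_i^2$, because $\mathbb E\xi_i^4\le\mathbb E\xi_i^2\le p_i$. This proves the first claim.

If $i\ne j$, put $\theta=p_i+p_j-3p_ip_j$. We have $\xi_i^2=(1-2p_i)\mathbf 1\{J=i\}+p_i^2$ and $\mathbb E[\xi_i\xi_j]=-p_ip_j$. It follows that $\mathbb E[\xi_i^2\xi_j^2]=p_ip_j\theta$ and that the large parenthesis equals $p_ip_j(1-\theta)$. Both quantities are nonnegative, so the right side is at most $N^2p_ip_j$. Thus $\mathbb E[G_i^2G_j^2]\le1$.

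With $k=|I|$, we get $\mathbb ES^2\le k^2+3k$. Also $\mathbb ES=\sum_{i\in I}(1-p_i)\ge k-1$. Therefore

$$\big(\mathbb E|S-k|\big)^2\le\mathbb E(S-k)^2\le k^2+3k-2k(k-1)+k^2=5k.\qquad∎$$

## 3. Achievability: proof of Theorem 1(b)

Let $\mu=N/K$. The hypotheses give $\mu\sim r/g=o(\sqrt r)$. We can therefore choose $h=h_n$ with

$$1+\mu=o(h),\qquad h=o(\sqrt r),$$

for example the geometric mean of $1+\mu$ and $\sqrt r$. We take $n$ large throughout.

**Step 1: encoding.** Consider the following shifted orthant of a ball:

$$A=\Big\{v\in[h,\infty)^m:\ \|v-(h,\dots,h)\|\le\sqrt m\,(\sqrt r-h)\Big\}.$$

By the triangle inequality, every $v\in A$ satisfies $\|v\|^2\le mr\le\mu K$. Hence

$$x_i=\lfloor v_i^2/\mu\rfloor\quad(i\le m),\qquad x_n=K-\sum_{i\le m}x_i$$

defines a vector $x(v)\in\mathbb N^n$ with sum exactly $K$. For this input $\lambda_i=\mu x_i$, so

$$0\le v_i-\sqrt{\lambda_i}\le\frac{v_i^2-\lambda_i}{v_i}\le\frac\mu h\qquad(i\le m).\tag{1}$$

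In particular $\sqrt{\lambda_i}\ge h/2\ge1$ for $i\le m$, and Lemma 2 applies with $I=\{1,\dots,m\}$.

**Step 2: the noise.** Send $x(v)$. Write $\sqrt Y=(\sqrt{Y_1},\dots,\sqrt{Y_m})$ and $\Delta_i=\sqrt{Y_i}-\sqrt{\lambda_i}$. The identities

$$Y_i-\lambda_i=\Delta_i\big(\sqrt{Y_i}+\sqrt{\lambda_i}\big)=2\sqrt{\lambda_i}\,\Delta_i+\Delta_i^2$$

give first $|\Delta_i|\le|G_i|$, and then

$$\Big|\Delta_i-\frac{G_i}2\Big|=\frac{\Delta_i^2}{2\sqrt{\lambda_i}}\le\frac{G_i^2}{h}.$$

Combine this with (1), the triangle inequality, and the bound $\sqrt{S/m}\le1+|S-m|/m$. We obtain

$$\|\sqrt Y-v\|\le\tfrac12\sqrt m\,(1+R),\qquad
R=\frac{|S-m|}{m}+\frac2h\Big(\frac1m\sum_{i\le m}G_i^4\Big)^{1/2}+\frac{2\mu}h .$$

By Lemma 2 and Jensen's inequality, $\mathbb ER\le\sqrt{5/m}+(4+2\mu)/h$. Call this bound $\eta^2$, with $\eta>0$. It tends to $0$ and does not depend on $v$. Markov's inequality now gives, with $\delta=\eta$,

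$$\mathbb P\Big(\|\sqrt Y-v\|>\tfrac12\sqrt m\,(1+\eta)\Big)\le\delta\qquad\text{for every }v\in A.\tag{2}$$

**Step 3: a random code.** Let $\rho=\frac12\sqrt m(1+\eta)$. The volume of $A$ divided by the volume of a ball of radius $\rho$ is

$$\Lambda=2^{-m}\Big(\frac{\sqrt m(\sqrt r-h)}{\rho}\Big)^m=\Big(\frac{\sqrt r-h}{1+\eta}\Big)^m .$$

Put $M=\lfloor\delta\Lambda\rfloor$ and draw $2M$ independent uniform points of $A$, one for each message. The encoder sends $x(v)$, where $v$ is the point of the message. The decoder chooses a point nearest to $\sqrt Y$.

An error requires that the correct point be farther than $\rho$ from $\sqrt Y$, or that some other point be within $\rho$ of it. The other points are independent of $Y$, so each is within $\rho$ with probability at most $1/\Lambda$. The expected average error is therefore at most $\delta+2M/\Lambda\le3\delta$.

Fix points whose average error is at most $3\delta$, and keep the best $M$ messages. Each has error at most $6\delta$. Once $6\delta<1/2$, their codewords are necessarily distinct. Thus

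$$M^*(6\delta)\ge\Big\lfloor\delta\Big(\frac{\sqrt r-h}{1+\eta}\Big)^m\Big\rfloor.\tag{3}$$

Here $\delta=\eta\to0$, $\delta\ge m^{-1/4}$ and $h=o(\sqrt r)$. So the logarithm of the right side is $\frac m2\log r-o(n)$. ∎

## 4. Converse: proof of Theorem 1(a)

We prove that for all $n\ge2$, $r>1$ and $0\le\epsilon<1$,

$$\log M^*(\epsilon)\le\frac m2\log r+\frac{\sqrt{5n}+5nr^{-1/8}}{1-\epsilon}+\log\frac{2n^{3/2}}{1-\epsilon}.\tag{4}$$

This implies (a). We construct a measure $Q$ on the outputs that gives substantial mass to every decoding set, and then bound its total mass.

Write $f_\lambda(k)=e^{-\lambda}\lambda^k/k!$ and $d(k,\lambda)=k\log(k/\lambda)-k+\lambda\ge0$, with $f_0(0)=1$ and $d(0,\lambda)=\lambda$. Let $\mathcal Y=\{y\in\mathbb N^n:\sum_i y_i=N\}$, and let $W_p$ be the multinomial law on $\mathcal Y$. Direct substitution gives

$$W_p(y)=\frac{1}{f_N(N)}\prod_{i=1}^nf_{\lambda_i}(y_i),\qquad f_\lambda(k)=f_k(k)\,e^{-d(k,\lambda)}.\tag{5}$$

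Stirling's bounds say that

$$\frac1{e\sqrt k}\le f_k(k)\le\frac1{\sqrt{2\pi k}}\qquad(k\ge1).\tag{6}$$

Set $w=r^{1/8}$ and define

$$q(k)=\begin{cases}1,&k\le w^3,\\ (2\pi ek)^{-1/2},&k>w^3,\end{cases}
\qquad\quad Q(y)=\frac1{f_N(N)}\prod_{i=1}^nq(y_i).$$

**Step 1: every decoding set has large mass.** Let $Y\sim W_p$, for any $p$. By (5), (6) and $f_k(k)\le1$, almost surely

$$\log\frac{W_p(Y)}{Q(Y)}\le\sum_{i=1}^n\Big(\tfrac12\mathbf 1\{Y_i>w^3\}-d(Y_i,\lambda_i)\Big).$$

Let $I=\{i:\lambda_i\ge w^2\}$. For $i\notin I$, the summand is at most $Y_i/(2w^3)$. For $i\in I$, we use

$$u\log u-u+1\ge\tfrac12(u-1)^2-\tfrac16(u-1)^3\qquad(u\ge0).$$

This holds by Taylor's theorem, because the left side has positive fourth derivative. Taking $u=Y_i/\lambda_i$ and multiplying by $\lambda_i$ gives $d(Y_i,\lambda_i)\ge G_i^2/2-|G_i|^3/(6w)$. Hence

$$\log\frac{W_p(Y)}{Q(Y)}\le\frac{\big|S-|I|\big|}{2}+\sum_{i\in I}\frac{|G_i|^3}{6w}+\sum_{i\notin I}\frac{Y_i}{2w^3}.$$

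Each term in the two sums has mean at most $1/(2w)$, since $\mathbb E|G_i|^3\le4^{3/4}<3$ for $i\in I$ and $\mathbb EY_i<w^2$ for $i\notin I$. By Lemma 2, the right side is a nonnegative variable with mean at most $\frac12(\sqrt{5n}+n/w)$.

Put $t=(\sqrt{5n}+n/w)/(1-\epsilon)$. By Markov's inequality, the event $W_p(Y)>e^tQ(Y)$ has probability at most $(1-\epsilon)/2$. So any set $D\subseteq\mathcal Y$ with $W_p(D)\ge1-\epsilon$ satisfies

$$Q(D)\ge e^{-t}\,W_p\big(D\cap\{W_p\le e^tQ\}\big)\ge\frac{1-\epsilon}2\,e^{-t}.\tag{7}$$

**Step 2: the total mass.** Every $y\in\mathcal Y$ has a coordinate $y_j\ge r>w^3$. For this coordinate, (6) gives

$$\frac{q(y_j)}{f_N(N)}\le\frac{e\sqrt{nr}}{\sqrt{2\pi er}}\le\sqrt n .$$

The other $m$ coordinates determine $y$. Their sum is at most $mr$, so $\prod_{i\ne j}e^{1/2-y_i/(2r)}\ge1$. Summing over the $n$ choices of $j$ gives

$$Q(\mathcal Y)\le n^{3/2}\Big(\sum_{k\ge0}q(k)\,e^{1/2-k/(2r)}\Big)^m.$$

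The function $s^{-1/2}e^{-s/(2r)}$ is decreasing, so the inner sum is at most

$$\sqrt e\,(w^3+1)+\int_0^\infty\frac{e^{-s/(2r)}}{\sqrt{2\pi s}}\,ds\ \le\ 4w^3+\sqrt r\ =\ \sqrt r\,(1+4/w).$$

Therefore

$$Q(\mathcal Y)\le n^{3/2}\,r^{m/2}\,e^{4n/w}.\tag{8}$$

The decoding sets of a code are disjoint, and each satisfies (7). Dividing the bound in (8) by the bound in (7) gives (4). ∎

This completes the proofs of Theorem 1 and Theorem A.

## 5. Complements

Nothing in this section is needed above.

**Noisy reading.** Section 4 allows an arbitrary probability vector $p$. So (4) also holds when each sample passes through any $n\times n$ reading kernel, and when the inputs need not be integers.

**The range of $r$.** Suppose $g\to\infty$. Counting inputs gives

$$\log M^*(\epsilon)\le\log\binom{K+m}{m}\le m\log(eg)+o(n).$$

So Theorem 1(b) fails if $r\ge Cg^2$ for a constant $C>e^2$, and the exponent $2$ in its hypothesis is best possible.

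The discussion in the arXiv version of [1] suggests that sampling beyond $r=eg$ cannot increase the rate. Theorem 1 shows that it can: the counting bound on the rate is $\log(eg)$ rather than $\frac12\log(eg)$. This does not affect Theorem A, which assumes $r\le eg$.

**Faster decay of the error.** Theorem A states no rate of decay for $\epsilon_n$, but the proof in [1] produces an error bound of the form $e^{-o(n)}$. The construction of Section 3 attains every such bound.

**Proposition 3.** *Theorem 1(b) holds for every sequence $\epsilon_n\in(0,1)$ with $\log(1/\epsilon_n)=o(n)$.*

*Proof.* We may assume $\epsilon_n<1/2$. It suffices to prove (2) for each fixed $\eta>0$ and all large $n$, with $\delta=\epsilon_n/6$. Indeed, (3) then gives $\log M^*(\epsilon_n)\ge\frac m2\log r-\eta n-o(n)$, and $\eta$ is arbitrary.

For $v\in A$ we have $\lambda_n\ge N-\|v\|^2\ge r$. The function $f_{\lambda_n}$ is largest at $\lfloor\lambda_n\rfloor\ge r/2$, so it is at most $1/\sqrt{\pi r}$ by (5) and (6). The same two formulas then give

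$$W_p(y)\le2\sqrt n\prod_{i\le m}f_{\lambda_i}(y_i).\tag{9}$$

Let $Z\sim\mathrm{Poisson}(\lambda)$ and $T_\lambda=4(\sqrt Z-\sqrt\lambda)^2$. As $\lambda\to\infty$, the central limit theorem shows that $T_\lambda$ converges in law to $\chi^2_1$.

Chernoff's bound for the Poisson tail beyond a real $k\ge0$, on either side of $\lambda$, is $e^{-d(k,\lambda)}$. Applying $\log u\le u-1$ to $u=\sqrt{\lambda/k}$ shows that $d(k,\lambda)\ge(\sqrt k-\sqrt\lambda)^2$, and at $k=0$ this is an equality. Hence $\mathbb P(T_\lambda\ge s)\le2e^{-s/4}$ for every $\lambda$. By uniform integrability,

$$\lim_{\lambda\to\infty}\mathbb Ee^{\tau T_\lambda}=(1-2\tau)^{-1/2}\qquad(0<\tau<1/4).$$

Fix $\tau$ small enough that this limit is less than $e^{\tau(1+\eta)}$. Since $\lambda_i\ge h^2/4\to\infty$ for all $i\le m$, (9) and Markov's inequality give a constant $b>0$ such that, for large $n$ and all $v\in A$,

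$$\mathbb P\Big(4\sum_{i\le m}\Delta_i^2>(1+\eta)m\Big)\le2\sqrt n\,e^{-bm}\le\epsilon_n/6 .$$

Outside this event, (1) gives, for large $n$,

$$\|\sqrt Y-v\|\le\tfrac12\sqrt m\,\big(\sqrt{1+\eta}+2\mu/h\big)\le\tfrac12\sqrt m\,(1+\eta).$$

This is (2). ∎
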